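# All-order edge expansions for multicritical random partitions, with and without fixed size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betea, Bouttier and Walsh showed that the first part of a multicritical random partition converges to a higher-order Tracy–Widom law. We replace this limit by an asymptotic expansion to all orders. It holds for each fixed row, uniformly on the whole line with rapidly decaying error, and also after conditioning on the size of the partition. Every coefficient is obtained by applying a computable linear differential operator to one Fredholm determinant. We deduce a local limit theorem, the sharp rate of convergence, and expansions of all moments. In the Plancherel case we obtain Bornemann's expansions for longest increasing subsequences without his tameness and tail hypotheses, and we prove his conjecture on the form of the coefficients.

## 1. Introduction

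### 1.1 Setting

Fix a finitely supported real sequence $\gamma=(\gamma_j)_{j\ge1}$. For $\theta>0$ consider the Schur measure
$$\mathbb P_\theta(\lambda)=e^{-\theta^2\sum_j\gamma_j^2/j}\,s_\lambda[\theta\gamma_1,\theta\gamma_2,\dots]^2,$$
where the $j$-th power sum is specialized to $\theta\gamma_j$. Put $D(\varphi)=2\sum_j\gamma_j\cos j\varphi$. We assume throughout:

**(A)** On $\mathbb R/2\pi\mathbb Z$, the function $D$ attains its maximum only at $0$.

Define $b$, $d>0$, $\kappa$ and the order $n\ge 1$ by
$$D(\varphi)=b-d\varphi^{2n}\bigl(1-\kappa\varphi^2+O(\varphi^4)\bigr).$$
Set
$$r=2n+1,\quad \sigma=(-1)^{n+1},\quad \mu=\sum_j j\gamma_j,\quad V=\sum_j j\gamma_j^2,\quad h=(d\theta)^{-1/r}.$$

Both families of [1] satisfy (A), as the binomial theorem shows.

- For the odd-even family, $D=\frac{n+1}n-\binom{2n}{n-1}^{-1}(2\sin\frac\varphi2)^{2n}$. Thus $d=\binom{2n}{n-1}^{-1}$ and $\kappa=n/12$.
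- For the odd family, $D'=-\binom{2n-1}{n}^{-1}(2\sin\varphi)^{2n-1}$. Thus $d=\frac{(2n-2)!!}{(2n-1)!!}$ and $\kappa=\frac{n(2n-1)}{6(n+1)}$.

(Theorems 1 and 2 of the preprint [1] display the reciprocals of these values of $d$. The values above are the ones satisfying the defining relation in the remark after those theorems.)

Conjugating $\lambda$ replaces $D(\varphi)$ by $-D(\varphi+\pi)$, which again satisfies (A) for both families. So our results also cover their columns.

The mean size is $N=\theta^2\sum_j\gamma_j^2$. We study two ensembles:
$$\mathbb P^0_\theta=\mathbb P_\theta,\qquad \mathbb P^1_\theta=\mathbb P_\theta(\,\cdot\mid|\lambda|=N).$$
In the second, $\theta$ runs over the values for which $N$ is an integer. We will see that the conditioning event has positive probability for large $N$. For $\gamma=(1,0,0,\dots)$, the measure $\mathbb P^1_\theta$ is the Plancherel measure.

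### 1.2 Previous results

**Multicritical measures.** The main theorem of [1] states that, under $\mathbb P_\theta$, the variable $h(\lambda_1-b\theta)$ converges in law to the distribution $F(2n+1;\cdot)$ of [6, 7]. Kimura and Zahabi [3] found this edge behaviour independently. The full paper [2] treats $D$ decreasing on $[0,\pi]$. Walsh [4] studies non-monotone $D$ and finds powers of $F(2n+1;\cdot)$ when there are several maxima. Aida and Kimura [5] treat shifted Schur measures. These are leading-order results for unconditioned measures. For $n\ge2$ I know of no earlier correction term, moment asymptotics or fixed-size theorem.

**The Plancherel case.** Here $\lambda_1$ has the law of $\mathrm{LIS}_N$, the length of a longest increasing subsequence of a uniform permutation. The limit law and convergence of moments are due to Baik, Deift and Johansson [8]; see [9] for the other rows. Baik and Jenkins [10] found the first Poissonized correction. Forrester and Mays [11] conjectured a fixed-size correction of order $N^{-1/3}$.

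Bornemann [12] obtained higher-order Poissonized expansions; see also [13], and [14] for random matrix analogues. Three points are left open in [12].

1. The fixed-size expansion is conditional on a "tameness hypothesis" about complex zeros.
2. The expansions of the mean and variance need a further hypothesis on tails.
3. The coefficients, computed up to order ten, are combinations of derivatives of the Tracy–Widom law with rational polynomial coefficients. This is conjectured to hold at every order.

Recently Xia [15], working on log-concavity, obtained unconditional quantitative fixed-size estimates for $\mathrm{LIS}_N$. His de-Poissonization uses a unitary-integral bound specific to the first row.

### 1.3 New results

Let $g$ be holomorphic in $\operatorname{Re}\zeta>0$ and rapidly decreasing on vertical lines, locally uniformly. Let $H[g]$ be the operator on $L^2(0,\infty)$ with kernel
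$$H[g](x,x')=\int_{\delta+i\mathbb R}g(\zeta)e^{-\zeta(x+x')}\frac{d\zeta}{2\pi i}\qquad(\delta>0).$$
For $t=(t_2,\dots,t_{2n-1})$, which is empty when $n=1$, put
$$f_{s,t}(\zeta)=\frac{\sigma\zeta^r}r-s\zeta+\sum_{j=2}^{2n-1}t_j\zeta^j,\qquad f_s=f_{s,0},$$
$$\tau(s,t;y)=\det\Bigl(1-(1-y)\,H[e^{f_{s,t}(\zeta)}]\,H[e^{-f_{s,t}(-\zeta)}]\Bigr),\qquad F_k(s,t)=\sum_{i<k}[y^i]\,\tau(s,t;y).$$
Write $F_k(s)=F_k(s,0)$. The operator $H_s=H[e^{f_s}]$ has kernel $\mathrm{Ai}_{r}(s+x+x')$, where $\mathrm{Ai}_r$ is the generalized Airy function of [1]. Hence $F_1(s)=F(2n+1;s)$.

Let $X_k=\lambda_k-k+1$, so that $X_1=\lambda_1$.

**Theorem 1.** *Assume (A) and let $\varepsilon\in\{0,1\}$. There are linear differential operators $\mathcal D^\varepsilon_0=1,\mathcal D^\varepsilon_1,\mathcal D^\varepsilon_2,\dots$ in the variables $(s,t)$ with the following properties. Put $F^\varepsilon_{k,j}=(\mathcal D^\varepsilon_jF_k)|_{t=0}$.*

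*(a) For all $k\ge1$ and $m,A\ge0$ there is $C$ such that, for all large $\theta$ and all $\ell\in\mathbb Z$, with $s=h(\ell-b\theta)$,*
$$\Bigl|\mathbb P^\varepsilon_\theta(X_k\le\ell)-\sum_{j=0}^m h^{2j}F^\varepsilon_{k,j}(s)\Bigr|\le \frac{C\,h^{2m+2}}{(1+|s|)^{A}}.$$
*The functions $F_k'$ and $F^\varepsilon_{k,j}$, $j\ge1$, are Schwartz functions.*

*(b) For $j\ge1$, the operator $\mathcal D_j^\varepsilon$ has order at most $2j$ and no term of order zero. Its coefficients are polynomials in $s$ over the field $\mathbb Q(\gamma_1,\gamma_2,\dots)$.*

*(c) With $\partial_{t_3}$ read as $-s\partial_s$ when $n=1$,*
$$\mathcal D_1^\varepsilon=\frac{\kappa}{2n+3}\,s\,\partial_{t_3}-\Bigl(\frac1{12}+\frac\kappa{2n+3}+\varepsilon\frac{\mu^2}{2V}\Bigr)\partial_s^2 .$$

The case $\varepsilon=0$, $k=1$, $m=0$ already implies the limit theorems of [1].

**Corollary 2.** *In both ensembles and for every fixed $k$, the following hold.*

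*(a) $\mathbb P^\varepsilon_\theta(X_k=\ell)=hF_k'(s-h/2)+O\bigl(h^3(1+|s|)^{-A}\bigr)$.*

*(b) $\sup_{x\in\mathbb R}\bigl|\mathbb P^\varepsilon_\theta(h(X_k-b\theta)\le x)-F_k(x)\bigr|=h\max F_k'+O(h^2)$.*

*(c) For integers $q,m\ge0$, with $G_m=\sum_{j\le m}h^{2j}F^\varepsilon_{k,j}$,*
$$\mathbb E^\varepsilon_\theta\bigl[h^q(X_k-b\theta-\tfrac12)^q\bigr]=\int_{\mathbb R}\int_{-1/2}^{1/2}(x+hw)^q\,dw\;G_m'(x)\,dx+O(h^{2m+2}).$$

**Corollary 3.** *Let $F$ be the GUE Tracy–Widom distribution and $M_q$ its $q$-th moment. There are $a_{ji}\in\mathbb Q[s]$ such that, for all $m$ and $A$, uniformly in $\ell\in\mathbb Z$ and with $s=(\ell-2\sqrt N)N^{-1/6}$,*
$$\mathbb P(\mathrm{LIS}_N\le\ell)=F(s)+\sum_{j=1}^mN^{-j/3}\sum_{i=1}^{2j}a_{ji}(s)F^{(i)}(s)+O\Bigl(\frac{N^{-(m+1)/3}}{(1+|s|)^A}\Bigr).$$
*The Poissonized length has an expansion of the same form. All moments have complete expansions. In particular,*
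$$\mathbb E\,\mathrm{LIS}_N=2\sqrt N+M_1N^{1/6}+\tfrac12+\tfrac{M_2}{60}N^{-1/6}+O(N^{-1/2}),$$
$$\operatorname{Var}\mathrm{LIS}_N=(M_2-M_1^2)N^{1/3}+\tfrac{M_3-M_1M_2}{30}-\tfrac{67}{60}+O(N^{-1/3}).$$

This settles points 1–3 above. We bypass the tameness hypothesis and do not prove it. We do not treat functions $D$ with several maxima.

**Method.** The classical Cayley equivalence between Hankel matrices and Hankel integral operators [18] turns all lattice effects into a perturbation of the exponent $f_s$. Loop equations then reduce every polynomial perturbation to derivatives in $(s,t)$. This step is in the spirit of the Virasoro constraints of Adler, Shiota and van Moerbeke [19]. We fix the size by Fourier inversion, as is usual in analytic de-Poissonization. The decay estimate needed for this (Proposition 9) comes from the fact that the correlation kernel is an orthogonal projection.

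**Conventions.** Positive constants $c,C$ may depend on $\gamma$ and on fixed indices. We put $\xi=1-y$ and $L=\log^2(1/h)$. The symbol $\tilde O(h^M)$ means $O(h^ML^C)$, and $O(h^\infty)$ means $O(h^M)$ for every $M$. Thus $e^{-cL}=O(h^\infty)$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $\nu_\ell=\#\{k:X_k>\ell\}$. Then
$$\mathbb P(X_k\le\ell)=\sum_{i<k}[y^i]\,\mathbb E\,y^{\nu_\ell}.\tag{1}$$
By Cauchy's formula it suffices to estimate $\mathbb E\,y^{\nu_\ell}$ on the circle $|y|=1/2$. All estimates below are uniform on this circle.

## 2. Two elementary estimates

If $T-1$ is trace class, then $x\le e^{x-1}$ gives
$$|\det T|^2=\det T^*T\le\exp\operatorname{tr}(T^*T-1).\tag{2}$$

**Lemma 4.** *Let $0\le\Lambda\le1$ be trace class and $\|Y\|_1\le1$. Then*
$$|\det(1-\xi\Lambda+Y)|\le \exp\bigl(\tfrac32-\tfrac38\operatorname{tr}\Lambda\bigr).$$
*On the ball $\|Y\|_1\le1/2$, this determinant is Lipschitz in $Y$ with an absolute constant.*

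*Proof.* For $0\le x\le1$, convexity gives $|1-x+xy|^2\le1-\frac34x$. So $T_0=1-\xi\Lambda$ satisfies $T_0^*T_0\le1-\frac34\Lambda$, and $\|T_0\|\le1$. For $T=T_0+Y$ we get $\operatorname{tr}(T^*T-1)\le3-\frac34\operatorname{tr}\Lambda$. Now apply (2). The Lipschitz bound follows from Cauchy's estimate along complex lines. ∎

Put $\Psi(x)=\sum_j\frac{2\gamma_j}j\sinh jx-bx$. Then $\Psi'(x)=D(ix)-b$, so
$$\Psi(x)=\sigma d\Bigl(\frac{x^r}r+\frac{\kappa x^{r+2}}{r+2}+\cdots\Bigr).\tag{3}$$

**Lemma 5.** *For $0\le a\le1$ and $|\varphi|\le\pi$,*
$$\operatorname{Re}\Psi(a+i\varphi)\le Ca^r-ca\varphi^{2n}.$$
*The same holds for $\sigma x^r/r$ in place of $\Psi$, for all real $\varphi$.*

*Proof.* We have $\operatorname{Re}\Psi(i\varphi)=0$, and (A) gives $\Psi'(i\varphi)\le-c\varphi^{2n}$. Also $|\Psi''(x)|\le C|x|^{2n-1}$ in the region considered. For $0\le a'\le a$, Young's inequality gives
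$$\operatorname{Re}\Psi'(a'+i\varphi)\le-c\varphi^{2n}+Ca(a+|\varphi|)^{2n-1}\le-\tfrac c2\varphi^{2n}+C'a^{2n}.$$
Integrate over $a'$. The same argument applies to $\sigma x^r/r$. ∎

In particular, for $0\le\delta\le1$ and real $s,\eta$,
$$|e^{f_s(\delta+i\eta)}|\le Ce^{-s\delta-c\delta\eta^{2n}}.\tag{4}$$

## 3. The limiting determinant

Let $\beta_\zeta(x)=e^{-\zeta x}$, and let $\beta\otimes\beta$ denote the operator with kernel $\beta(x)\beta(x')$. Then
$$H[g]=\int g(\zeta)\,\beta_\zeta\otimes\beta_\zeta\,\frac{d\zeta}{2\pi i},\qquad \|\beta_\zeta\otimes\beta_\zeta\|_1=\frac1{2\operatorname{Re}\zeta}.$$
Taking $\delta=1/(1+|s|)$ in (4) gives
$$\|H[\zeta^je^{f_s}]\|_1\le C_j(1+|s|)^{j+2}.\tag{5}$$

The operator $H_s$ is real and symmetric, and $\|H_s\|\le1$. To see the last bound, take $\phi_1,\phi_2\in C_c^\infty(0,\infty)$ with Laplace transforms $\hat\phi_1,\hat\phi_2$. Then $\int\phi_1H_s\phi_2=\int e^{f_s}\hat\phi_1\hat\phi_2\,\frac{d\zeta}{2\pi i}$. By (4) we may move the contour to $i\mathbb R$, where $|e^{f_s}|=1$, and apply Plancherel's theorem. So Lemma 4 applies with $\Lambda=H_s^2$.

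The Fredholm series and Andréief's identity give
$$\det(1-\xi H[g]H[\tilde g])=\sum_{m\ge0}\frac{(-\xi)^m}{m!^2}\int_{(\delta+i\mathbb R)^{2m}}\Bigl(\det_{a,a'\le m}\frac1{\zeta_a+\omega_{a'}}\Bigr)^2\prod_{a=1}^m g(\zeta_a)\tilde g(\omega_a)\frac{d\zeta_a\,d\omega_a}{(2\pi i)^2}.\tag{6}$$
The inner determinant has entries $\int\beta_{\zeta_a}\beta_{\omega_{a'}}$, so Gram's inequality bounds it by $(2\delta)^{-m}$. Hence the series converges absolutely. By (4), $\tau$ is entire in all its variables and may be differentiated termwise.

Define
$$p_j=\sum_{a=1}^m\bigl(\zeta_a^j-(-\omega_a)^j\bigr),\qquad\text{so that }p_0=0.$$
For a polynomial $Q$ in $p_1,p_2,\dots$, let $\langle Q\rangle$ be the right side of (6) with $g=\tilde g=e^{f_s}$ and with $Q$ inserted in each integral. The term $m=0$ is $Q(0)$. Differentiating (6) gives
$$\langle p_1^{a_1}\cdots p_{2n-1}^{a_{2n-1}}\rangle=(-\partial_s)^{a_1}\partial_{t_2}^{a_2}\cdots\partial_{t_{2n-1}}^{a_{2n-1}}\tau\big|_{t=0}.\tag{7}$$

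Give $p_j$ the *height* $\max(1,j-r)$. The height of a monomial is the sum of the heights of its $p$-factors. The height of a polynomial is the largest height of its monomials.

**Lemma 6 (reduction).** *For every nonconstant monomial $Q$ in the $p_j$ there is $\tilde Q\in\mathbb Z[s,p_1,\dots,p_{2n-1}]$, independent of $y$, such that $\langle Q\rangle=\langle\tilde Q\rangle$. It vanishes at $p=0$, and its degree in $p$ is at most the height of $Q$.*

*Proof.* In the $m$-th integral put $x_a=\zeta_a$ with charge $e_a=1$, and $x_{m+a}=-\omega_a$ with charge $e_{m+a}=-1$. Then $p_j=\sum_ae_ax_a^j$. By Cauchy's determinant formula and the oddness of $f_s$, the integrand is
$$W=\prod_{a<a'}(x_a-x_{a'})^{2e_ae_{a'}}\exp\sum_ae_af_s(x_a).$$
It is smooth and rapidly decreasing on the contours. So for any $q\ge-1$ and any polynomial $P$ in the $p_j$, the integral of $\sum_a\partial_{x_a}(x_a^{q+1}PW)$ vanishes. We have
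$$(q+1)\sum_ax_a^q+\sum_{a\ne a'}e_ae_{a'}\frac{x_a^{q+1}-x_{a'}^{q+1}}{x_a-x_{a'}}=\sum_{i=0}^qp_ip_{q-i},$$
and $f_s'(x)=\sigma x^{r-1}-s$. Summing over $m$ therefore gives
$$\sigma\langle p_{q+r}P\rangle=\Bigl\langle s\,p_{q+1}P-\sum_{i=1}^{q-1}p_ip_{q-i}P-\sum_{j\ge1}j\,p_{j+q}\frac{\partial P}{\partial p_j}\Bigr\rangle.\tag{8}$$
The term $m=0$ is zero on both sides, because every summand contains a factor $p_i$.

A monomial containing some $p_j$ with $j\ge2n$ has the form $p_{q+r}P$ with $q\ge-1$. Identity (8) replaces it by nonconstant monomials with a strictly smaller sum of indices. Repeating this step therefore terminates.

The height never increases. Indeed, $p_{q+r}$ has height $\max(1,q)$. This is at least the height of $p_{q+1}$, at least the height of $p_ip_{q-i}$, and at least the increase in height from $p_j$ to $p_{j+q}$. On polynomials in $p_1,\dots,p_{2n-1}$, height equals degree. ∎

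**Lemma 7 (tails).** *For every $Q\in\mathbb C[p_1,p_2,\dots]$, we have $\langle Q\rangle=Q(0)+O(e^{-s})$ for $s\ge0$, and $\langle Q\rangle=O(e^{-c|s|})$ for $s\le0$. Moreover $\partial_s\langle Q\rangle=-\langle p_1Q\rangle$.*

*Proof.* The derivative formula is immediate. For $s\ge0$ take $\delta=1$. By (4), the $m$-th term is at most $C^me^{-2ms}/m!^2$ for $m\ge1$.

Now let $s\le0$ and $Q=p_{j_1}\cdots p_{j_q}$, where $q=0$ is allowed. In (6) take
$$g=e^{f_s(\zeta)}\prod_{i=1}^q(1+z_i\zeta^{j_i}),\qquad\tilde g=e^{f_s(\omega)}\prod_{i=1}^q\bigl(1-z_i(-\omega)^{j_i}\bigr).$$
The coefficient of $z_1\cdots z_q$ is $\langle Q\rangle$. By (5), on a polydisc of radius $c(1+|s|)^{-C}$ we have $\|\xi(H[g]H[\tilde g]-H_s^2)\|_1\le1$. Lemma 4 and Cauchy's estimate give
$$|\langle Q\rangle|\le C(1+|s|)^C\exp\bigl(-\tfrac38\operatorname{tr}H_s^2\bigr).$$
Finally, $\operatorname{tr}H_s^2=\int_s^\infty(x-s)\,\mathrm{Ai}_r(x)^2dx\ge c|s|-C$, because $\mathrm{Ai}_r\not\equiv0$. ∎

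## 4. The discrete determinant

### 4.1 An exact formula

For a finitely supported complex sequence $\vartheta$, define
$$\sum_{m\in\mathbb Z}J_mz^m=\exp\sum_j\frac{\vartheta_j}j(z^j-z^{-j}),\qquad B=(J_{\ell+a+a'+1})_{a,a'\ge0}.$$
We use the following theorem of Okounkov [16]. For real $\vartheta$, under the probability measure proportional to $s_\lambda[\vartheta]^2$, the set $\{\lambda_i-i+\frac12\}$ is a determinantal process on $\mathbb Z+\frac12$ with kernel
$$K(x,x')=\sum_{m\in\{1/2,\,3/2,\,\dots\}}J_{x+m}J_{x'+m}.\tag{9}$$
The restriction of $K$ to $x,x'>\ell$ is $B^2$. Hence, as in [17],
$$\sum_\lambda s_\lambda[\vartheta]^2\,y^{\nu_\ell}=e^{\sum_j\vartheta_j^2/j}\det(1-\xi B^2).$$

Both sides are entire in the finitely many variables $\vartheta_j$. For the left side this follows from the Cauchy identity $\sum_\lambda|s_\lambda[\vartheta]|^2=e^{\sum|\vartheta_j|^2/j}$ and Vitali's theorem. For the right side it follows from the contour representation of $B$ in Step 1 below. So the identity holds for complex $\vartheta$.

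Take $\vartheta_j=\theta\gamma_je^{iju/2}$ with $u$ real, and call the resulting matrix $B_u$. By homogeneity of Schur functions,
$$\mathbb E_\theta\bigl[e^{iu(|\lambda|-N)}y^{\nu_\ell}\bigr]=\chi(u)\det(1-\xi B_u^2),\qquad\chi(u)=\exp\Bigl(\theta^2\sum_j\frac{\gamma_j^2}j(e^{iju}-1-iju)\Bigr).\tag{10}$$

### 4.2 The perturbation of the exponent

Write $u=v/\theta$, $\ell=b\theta+s/h$ and $z=e^x$. Since $\theta=1/(dh^r)$, the function $g(z)=z^{-\ell}\sum_mJ_mz^m$ equals $e^{\Phi}$, where
$$\Phi=\frac{\Psi(x)}{dh^r}-\frac{sx}h+\sum_j\frac{2\gamma_j}j\,\frac{e^{ijdvh^r/2}-1}{dh^r}\,\sinh jx.\tag{11}$$
Introduce the Cayley variable
$$\zeta=\frac2h\,\frac{z-1}{z+1},\qquad x=2\operatorname{artanh}\frac{h\zeta}2=h\zeta+\frac{h^3\zeta^3}{12}+\cdots,$$
and put $R=\Phi-f_s(\zeta)$. For fixed $s,v,\zeta$, the function $R$ is holomorphic in $h$ near $0$. By (3),
$$R=h\,iv\mu\zeta+h^2\Bigl[\sigma\Bigl(\frac1{12}+\frac\kappa{r+2}\Bigr)\zeta^{r+2}-\frac{s\zeta^3}{12}\Bigr]+O(h^3).\tag{12}$$

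Let $\mathbb K=\mathbb Q(\gamma_1,\gamma_2,\dots)$. Two properties can be read from (11).

- The coefficient of $h^m$ in $R$ lies in $\mathbb K[s,iv,\zeta]$. It is odd in $\zeta$, of degree at most $m+r$.
- $R$ is invariant under $(h,v)\mapsto(-h,-v)$.

Let $R^\sharp$ be the formal series obtained from $R$ by replacing each $\zeta^j$ by $p_j$. Define
$$e^R=\sum_{m\ge0}h^m\rho_m(s,v,\zeta),\qquad\mathcal E(h,v)=e^{R^\sharp}=\sum_{m\ge0}h^mE_m(s,v,p).$$
By the first property, $E_m$ has height at most $m$.

**Proposition 8.** *Fix $M\ge1$. Uniformly for $|s|\le2L$ and real $|v|\le L^5$,*
$$\det(1-\xi B_{v/\theta}^2)=\sum_{m<M}h^m\langle E_m\rangle+\tilde O(h^M).$$
*Moreover $\|B_0\|_1\le CL^2$ for $|s|\le2L$, and $\|B_0\|_1\le Ce^{-s}$ for all $s$.*

*Proof.* **Step 1: localization.** Let $\alpha_z=(z^{-a})_{a\ge0}$. Cauchy's formula gives
$$B_u=\oint g(z)\,z^{-2}\,\alpha_z\otimes\alpha_z\,\frac{dz}{2\pi i}.\tag{13}$$
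We use the circle $z=e^{h(\delta+i\eta)}$, $|\eta|\le\pi/h$, with $0<\delta\le1$. The trace norm of the integrand is
$$\frac{h\,|g|\,d\eta}{4\pi\sinh h\delta}\le\frac{|g|\,d\eta}{4\pi\delta}.$$
Lemma 5 and (11) give
$$\log|g|\le C-s\delta-c\delta\eta^{2n}+Ch|v|(1+|\eta|).$$
Taking $\delta=1$ and $v=0$ proves $\|B_0\|_1\le Ce^{-s}$.

From now on let $\delta=1/L$, $|s|\le2L$ and $|v|\le L^5$. Since $hL^6\to0$,
$$|g|\le Ce^{-c\eta^{2n}/L}.\tag{14}$$
This proves $\|B_0\|_1\le CL^2$. It also shows that the part $|\eta|>L$ of (13) has trace norm $O(h^\infty)$.

**Step 2: transfer to $L^2(0,\infty)$.** The map $z\mapsto\zeta$ sends $|z|>1$ into $\operatorname{Re}\zeta>0$. For two such points $z,z'$,
$$\sum_{a\ge0}(zz')^{-a}=\frac4h\,\frac{zz'}{(z+1)(z'+1)}\,\frac1{\zeta+\zeta'}.$$
Thus the families $\alpha_z$ and $\frac{2z}{\sqrt h\,(z+1)}\beta_\zeta$ have the same Gram matrix. Both span dense subspaces. So there is a unitary $U:\ell^2(\mathbb Z_{\ge0})\to L^2(0,\infty)$ mapping the first family to the second, and it commutes with complex conjugation. Since $d\zeta=4h^{-1}(z+1)^{-2}dz$, we get
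$$UB_uU^*=\int_\Gamma e^{f_s+R}\,\beta_\zeta\otimes\beta_\zeta\,\frac{d\zeta}{2\pi i}+O(h^\infty)$$
in trace norm. Here $\Gamma$ is the image of the arc $|\eta|\le L$. On it, $\zeta=\delta+i\eta+O(h^2L^3)$. In particular $\operatorname{Re}\zeta\ge\delta/2$ and $|\zeta|\le2L$.

**Step 3: expansion of the operator.** Freeze $L,s,v,\zeta$ and replace $h$ in $R$ by a complex variable $h'$. By (11) there is $C_1$ such that $|R|\le1$ for $|h'|\le L^{-C_1}$. Cauchy's estimate gives
$$e^R=\sum_{m<M}h^m\rho_m+\tilde O(h^M)\quad\text{on }\Gamma.$$
By (14), $|e^{f_s}|\le C$ on $\Gamma$. So the remainder contributes $\tilde O(h^M)$ in trace norm.

In each main term, deform $\Gamma$ to the segment $[\delta-iL,\delta+iL]$ and extend it to the whole vertical line. The two connecting segments have length $O(h^2L^3)$, and $|e^{f_s}|\le Ce^{-cL}$ on them by (4). They and the added tails contribute $O(h^\infty)$. Therefore, in trace norm,
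$$UB_uU^*=\hat H(h)+\tilde O(h^M),\qquad\hat H(h')=\sum_{m<M}h'^mH[\rho_me^{f_s}].$$

**Step 4: expansion of the determinant.** By (5), each coefficient of $\hat H$ has trace norm $\tilde O(1)$, and $\hat H(0)=H_s$. So $UB_u^2U^*$ and $\hat H(h)^2$ are both within $\tilde O(h)$ of $H_s^2$. The Lipschitz bound in Lemma 4 gives
$$\det(1-\xi B_u^2)=\det(1-\xi\hat H(h)^2)+\tilde O(h^M).$$

By Lemma 4 again, the entire function $h'\mapsto\det(1-\xi\hat H(h')^2)$ is bounded by $e^{3/2}$ on a disc of radius $L^{-C_2}$. Its value at $h$ therefore equals its Taylor polynomial of degree $M-1$, up to $\tilde O(h^M)$.

We compute the Taylor coefficients from (6). Modulo $h'^M$, the factor inserted in the integrand is $\exp\sum_a(R(\zeta_a)+R(\omega_a))$. As $R$ is odd in $\zeta$, this equals $e^{R^\sharp}$. The coefficients are thus $\langle E_m\rangle$. ∎

## 5. Decay of the characteristic function

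**Proposition 9.** *For all $\ell\in\mathbb Z$ and $|u|\le\pi$,*
$$\bigl|\mathbb E_\theta[e^{iu|\lambda|}y^{\nu_\ell}]\bigr|\le C\exp\bigl(2\|B_0\|_2^2-c\theta|u|\bigr).$$

*Proof.* Let $S(\varphi)=\sum_j\frac{2\gamma_j}j\sin j\varphi$, so that $S'=D$. On $\ell^2(\mathbb Z+\frac12)$, let $\mathcal J$ be the unitary convolution operator with symbol $e^{i\theta S}$. Let $P_-$ be the projection onto the negative sites. For $\vartheta=\theta\gamma$, formula (9) says that $K=\mathcal JP_-\mathcal J^*$. In particular $K$ is an orthogonal projection.

**Step 1: a Hilbert–Schmidt bound.** Let $G$ be multiplication by $G(x)=e^{iux}y^{\mathbf 1(x>\ell)}$. For an integer $M$, let $G_M$ equal $G$ on $|x|<M$ and $1$ elsewhere. The determinantal property gives
$$\mathbb E_\theta\prod_iG_M(\lambda_i-i+\tfrac12)=\det T,\qquad T=1-K+KG_MK.$$
Since $K$ is a projection,
$$T^*T=1-K(1-|G_M|^2)K-KG_M^*(1-K)G_MK.$$
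As $|G_M|\le1$, inequality (2) yields $|\det T|^2\le\exp(-\|(1-K)G_MK\|_2^2)$.

For fixed $\lambda$ and large $M$, the product equals $e^{iu(|\lambda|-M^2/2)}y^{\nu_\ell}$. Also $G_M\to G$ strongly. Dominated convergence and Fatou's lemma give
$$\bigl|\mathbb E_\theta[e^{iu|\lambda|}y^{\nu_\ell}]\bigr|^2\le\exp\bigl(-\|(1-K)GK\|_2^2\bigr).\tag{15}$$

**Step 2: removing $y$.** Let $Z$ be multiplication by $e^{iux}$. Then
$$\|(G-Z)K\|_2\le2\|\mathbf 1_{x>\ell}K\|_2=2\|B_0\|_2.$$
Consequently
$$\|(1-K)GK\|_2^2\ge\tfrac12\|(1-K)ZK\|_2^2-4\|B_0\|_2^2.\tag{16}$$

**Step 3: a lower bound.** The operator $\mathcal J^*Z\mathcal JZ^*$ is convolution with symbol
$$\psi(\varphi)=e^{i\theta(S(\varphi+u)-S(\varphi))}=\sum_m\psi_me^{im\varphi}.$$
The unitary $Z$ commutes with $P_-$, so
$$\|(1-K)ZK\|_2^2=\sum_{m\ge1}m|\psi_m|^2=\tfrac12\sum_{m\in\mathbb Z}|m|\,|\psi_m|^2.$$
The second equality holds because $\sum_mm|\psi_m|^2$ is the mean of $\theta(D(\varphi+u)-D(\varphi))$, which is zero.

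By (A), the indices $j$ with $\gamma_j\ne0$ have greatest common divisor $1$. Hence
$$\sum_j\gamma_j^2\sin^2(ju/2)\ge cu^2\qquad(|u|\le\pi).\tag{17}$$
Put $a=\theta|u|$. We may assume $a\ge1$, since otherwise the proposition is trivial. Parseval's identity for $\psi'$ and $\psi''$ gives
$$\sum_mm^2|\psi_m|^2=8\theta^2\sum_j\gamma_j^2\sin^2(ju/2)\ge ca^2,\qquad\sum_mm^4|\psi_m|^2\le Ca^4.$$
By Hölder's inequality,
$$\sum_m|m|\,|\psi_m|^2\ge\frac{(\sum_m m^2|\psi_m|^2)^{3/2}}{(\sum_m m^4|\psi_m|^2)^{1/2}}\ge ca.$$
Combine this with (15) and (16). ∎

## 6. Proof of Theorem 1

### 6.1 The operators

Expanding (10) in $h$ gives $\chi(v/\theta)=e^{-Vv^2/2}\hat\chi(h,v)$, where
$$\hat\chi(h,v)=\exp\Bigl(\sum_{q\ge3}\frac{(iv)^q(dh^r)^{q-2}}{q!}\sum_jj^{q-1}\gamma_j^2\Bigr).$$
Let $\mathsf M$ denote the coefficientwise average over a centred Gaussian variable $v$ of variance $1/V$. Define formal series in $h$ by
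$$\sum_{j\ge0}h^{2j}Q^0_j=\mathcal E(h,0),\qquad\sum_{j\ge0}h^{2j}Q^1_j=\frac{\mathsf M[\hat\chi\,\mathcal E]}{\mathsf M[\hat\chi]}.\tag{18}$$
Only even powers of $h$ occur, because $\hat\chi$ and $\mathcal E$ are invariant under $(h,v)\mapsto(-h,-v)$.

Each $Q_j^\varepsilon$ lies in $\mathbb K[s,p_1,p_2,\dots]$ and has height at most $2j$. We have $Q_0^\varepsilon=1$. For $j\ge1$, the polynomial $Q_j^\varepsilon$ vanishes at $p=0$, since $\mathcal E=1$ there.

Apply Lemma 6 to each monomial of $Q_j^\varepsilon$, and then apply (7). This produces an operator $\mathcal D_j^\varepsilon$, independent of $y$, with
$$\langle Q^\varepsilon_j\rangle=\mathcal D^\varepsilon_j\tau\big|_{t=0}.$$
It has the properties stated in (b).

By Lemma 7, $F_k(s)-\mathbf 1_{s>0}$ decays exponentially as $|s|\to\infty$. So do $F_k'$ and $F^\varepsilon_{k,j}$ for $j\ge1$, together with all their derivatives. This proves the last sentence of (a).

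Since $\hat\chi=1+O(h^3)$, formula (12) gives
$$Q_1^\varepsilon=\sigma\Bigl(\frac1{12}+\frac\kappa{r+2}\Bigr)p_{r+2}-\frac{s\,p_3}{12}-\varepsilon\frac{\mu^2}{2V}p_1^2.$$
Identity (8) with $q=2$, $P=1$ reads $\sigma\langle p_{r+2}\rangle=\langle sp_3-p_1^2\rangle$. When $n=1$, the case $q=0$ gives $\langle p_3\rangle=s\langle p_1\rangle$. Together these prove (c).

### 6.2 The central range

We claim that for every $m$, uniformly for $|s|\le2L$,
$$\mathbb E_\theta^\varepsilon\,y^{\nu_\ell}=\sum_{j\le m}h^{2j}\langle Q^\varepsilon_j\rangle+\tilde O(h^{2m+2}).\tag{19}$$
For $\varepsilon=0$ this is Proposition 8 with $v=0$.

For $\varepsilon=1$, Fourier inversion in (10) gives
$$2\pi\theta\,\mathbb E_\theta\bigl[y^{\nu_\ell};\,|\lambda|=N\bigr]=\int_{-\pi\theta}^{\pi\theta}\chi(v/\theta)\det(1-\xi B_{v/\theta}^2)\,dv.$$
We have $\|B_0\|_2^2\le CL^4$ by Proposition 8. Proposition 9 then shows that the range $|v|>L^5$ contributes $O(\theta e^{-cL^5})=O(h^\infty)$.

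On $|v|\le L^5$, insert Proposition 8 and the Taylor expansion of $\hat\chi$. Both have remainder $\tilde O(h^{2m+2})$. By Lemma 7, the coefficients are polynomials in $v$ whose own coefficients are $\tilde O(1)$. Extending the Gaussian integrals to $\mathbb R$ costs $O(h^\infty)$. The integral therefore equals the series $\sqrt{2\pi/V}\,\langle\mathsf M[\hat\chi\mathcal E]\rangle$, truncated after $h^{2m}$, plus $\tilde O(h^{2m+2})$.

By (17), $|\chi(v/\theta)|\le e^{-cv^2}$ for $|v|\le\pi\theta$. So in the same way
$$2\pi\theta\,\mathbb P_\theta(|\lambda|=N)=\int_{-\pi\theta}^{\pi\theta}\chi(v/\theta)\,dv$$
has the expansion $\sqrt{2\pi/V}\,\mathsf M[\hat\chi]$. In particular, for large $\theta$,
$$\mathbb P_\theta(|\lambda|=N)\ge c/\theta.\tag{20}$$
Dividing the two expansions proves (19).

### 6.3 Uniformity on the whole line

**Case $|s|\le2L$.** Use (1) and (19) with $m+1$ in place of $m$. The extra term is $h^{2m+2}$ times a Schwartz function. The error $\tilde O(h^{2m+4})$ is $O(h^{2m+2}(1+2L)^{-A})$. This gives (a).

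**Case $s>2L$.** By (20) and Proposition 8, in both ensembles,
$$\mathbb P^\varepsilon_\theta(X_k>\ell)\le C\theta\,\mathbb E_\theta\nu_\ell=C\theta\|B_0\|_2^2\le C\theta e^{-2s}.$$
The approximating sum is $1+O(e^{-cs})$. Since $s>2L$, both errors are $O(h^\infty)(1+s)^{-A}$.

**Case $s<-2L$.** The approximating sum is $O(e^{-c|s|})=O(h^\infty)(1+|s|)^{-A}$. Choose an integer $\ell_0$ with $h(\ell_0-b\theta)\in[-2L,-L]$. Lemma 7 and (19), applied for every $m$, give
$$\mathbb P^\varepsilon_\theta(X_k\le\ell)\le\mathbb P^\varepsilon_\theta(X_k\le\ell_0)=O(h^\infty).$$
The left side vanishes unless $\ell>-k$, and in that case $|s|\le C\theta$. So it too is $O(h^\infty)(1+|s|)^{-A}$.

This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* For (a), subtract the expansions at $\ell$ and $\ell-1$ with $m=1$, and apply Taylor's formula at $s-h/2$.

For (b), note that $F_k$ is nondecreasing, being a limit of distribution functions. Between consecutive lattice points $s$ and $s+h$, the distribution function of $h(X_k-b\theta)$ is constant and equals $F_k(s)+O(h^2)$. The supremum of the error on that interval is $hF_k'(s)+O(h^2)$. Now maximize over the lattice.

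For (c), apply Theorem 1 with $m+1$ and $A=q+2$. Summing over $\ell$ shows that the moment equals
$$h\sum_{\ell\in\mathbb Z}\Theta\bigl(h(\ell-b\theta-\tfrac12)\bigr)+O(h^{2m+3}),\qquad\Theta(x)=x^q\int_{-1/2}^{1/2}G_{m+1}'(x+hw)\,dw.$$
The functions $\Theta$ stay bounded in the Schwartz space as $h\to0$. By Poisson summation, the first term equals $\int\Theta+O(h^\infty)$. Change variables and discard the term of order $h^{2m+2}$. ∎

*Proof of Corollary 3.* Take $\gamma=(1,0,0,\dots)$. Then $n=d=\mu=V=1$, $b=2$, $\kappa=1/12$ and $h=N^{-1/6}$. By the Robinson–Schensted correspondence, $\lambda_1$ has the law of $\mathrm{LIS}_N$ under $\mathbb P^1_\theta$, and the law of the Poissonized length under $\mathbb P^0_\theta$.

There are no variables $t$, so Theorem 1(a) and (b) give the stated form of the expansion. Part (c) gives
$$F^0_{1,1}=-\frac{s^2}{60}F'-\frac1{10}F'',\qquad F^1_{1,1}=-\frac{s^2}{60}F'-\frac35F''.$$
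Integration by parts gives $\int s\,dF^1_{1,1}=M_2/60$ and $\int s^2\,dF^1_{1,1}=M_3/30-6/5$. The mean and variance now follow from Corollary 2(c), where the average over $w$ adds $1/12$ to the variance. ∎

**Comparison with known coefficients.** The two first corrections above agree with [10] and [12]. At the next order in the Plancherel case, (18) gives
$$Q^1_2=\tfrac3{112}p_7-\tfrac s{80}p_5+\tfrac14(p_1-p_1p_3)+\tfrac12\bigl(\tfrac1{10}p_5-\tfrac s{12}p_3-\tfrac12p_1^2\bigr)^2.$$
Reducing this by (8) yields
$$F^1_{1,2}=\Bigl(-\frac{139}{350}+\frac{2s^3}{1575}\Bigr)F'+\Bigl(-\frac{43s}{350}+\frac{s^4}{7200}\Bigr)F''+\frac{s^2}{100}F'''+\frac9{50}F^{(4)}.$$
This is the formula obtained conditionally in [12] by a different method.
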